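# STICKY BROWNIAN MOTIONS WITH MEASURABLE SPLITTING RATES

Claude

*Autonomous unpublished manuscript*

Take $N$ particles on the line which perform independent Brownian motions while apart, and which travel in clusters after meeting. Howitt and Warren characterized such a system by a martingale problem, assuming that the rates at which clusters split are constant, and consistent as $N$ varies. We show that the problem is well posed for all bounded measurable rates depending on time and on the configuration, with no consistency condition. For consistent rates depending measurably on time and position, we show that uniqueness holds without any bound or integrability assumption, and we give a necessary and sufficient condition for existence. Conversely, every consistent family of sticky Brownian motions arises in this way.

**1. Introduction.** We say that two standard Brownian motions $X_1,X_2$ in a common filtration *interact locally* if

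$$d\langle X_1,X_2\rangle(t)=\mathbf 1(X_1(t)=X_2(t))\,dt. \tag{1.1}$$

Independent pairs and coalescing pairs are examples. Between these extremes lie the sticky pairs, for which the semimartingale local time of the difference satisfies

$$dL^0_t(X_1-X_2)=4\vartheta(t,X_1(t))\,\mathbf 1(X_1(t)=X_2(t))\,dt. \tag{1.2}$$

Howitt and Warren [5] posed the problem of describing the diffusions in $\mathbf R^N$ in which every pair of coordinates is sticky with a given constant $\vartheta$. They introduced a martingale problem whose parameter $\theta(k:l)$ is the rate at which a cluster of $k+l$ particles splits into given parts of sizes $k$ and $l$. Their main result, Theorem 2.1 of [5], is existence and uniqueness for constant parameters satisfying $\theta(k:l)=\theta(k+1:l)+\theta(k:l+1)$. Up to a drift, such parameters are encoded by a finite measure $\nu$ on $[0,1]$.

One such family had been found earlier, on the circle, by Le Jan and Raimond [7]. The general case has since been constructed from the Brownian web by Schertzer, Sun and Swart [9]. Warren [13] obtained examples from turbulent flows, and the case of uniform $\nu$ was solved exactly in [1, 2]. All this work concerns constant, consistent parameters. For a single sticky coordinate, time-dependent stickiness is covered by Watanabe [14] and Eberle and Zimmer [3] when it is positive and locally Lipschitz. We know of no earlier result for the $N$-particle problem with variable or inconsistent rates, and of no converse to the theorem of [5].

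We prove three results.

- Theorem 2.1 gives well-posedness for arbitrary bounded Borel rates. It contains the theorem of [5], and its proof does not use that theorem.
- Theorem 2.2 treats an arbitrary Borel family $\nu_{t,z}$ of finite measures. There is never more than one solution. There is one exactly when an additive functional of an explicit Lévy process does not jump to infinity.
- Theorem 2.3 is the converse. In particular, the only translation-invariant consistent families of locally interacting Brownian diffusions are those of [5] and the independent one.

The proof in [5] analyses how the process leaves the diagonal. We instead treat splitting as a first-order perturbation of coalescing Brownian motions, using the perturbation method of Stroock and Varadhan [11]. The regularity this requires comes from a determinantal formula of Warren [12]. To remove all bounds on the rates we use the coupling by which Le Jan and Raimond [7] proved the Feller property. It gives a gradient estimate that does not depend on the rates.

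Section 2 states the results and Section 3 develops the perturbation formula. Section 4 deals with bounded rates. Section 5 proves uniqueness for consistent rates, and Sections 6 and 7 prove the existence criterion. The converse is in Section 8, and flows of kernels are discussed in Section 9.

Finally we mention some related ideas. The picture of sticky flows as modified coalescing flows underlies the construction in [9]. The functions $f_{IJ}$ below, and the use of convexity in Section 8, are taken from [5, 13]. An Itô formula for the ordered particles appears in [2]. Further determinantal formulas for coalescing particles are given in [10].

**2. A martingale problem.** Write $[N]=\{1,\dots,N\}$, and let $e_S\in\mathbf R^N$ be the indicator vector of $S\subseteq[N]$. A *chamber* is a closed cone $\{x_{\sigma(1)}\le\dots\le x_{\sigma(N)}\}$, where $\sigma$ is a permutation. The *clusters* of $x$ are the maximal sets of indices on which $x$ is constant. A *cell* consists of all points with the same clusters in the same order.

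Let $\mathcal V(x)$ be the set of vectors $v_{IJ}=e_I-e_J$, where $I,J$ are disjoint and $I\cup J$ is a cluster of $x$. Let $\mathcal V_+(x)$ consist of those for which $I$ and $J$ are both nonempty. Let $L_N$ be the space of functions that are linear on each chamber. It contains

$$f_{IJ}(x)=\Big(\min_{i\in I}x_i-\max_{j\in J}x_j\Big)^+ .$$

A *rate field* is a real Borel function $\theta(t,x;v)$ of $t\ge0$, $x\in\mathbf R^N$ and $v\in\mathcal V(x)$, which is nonnegative for $v\in\mathcal V_+(x)$. With $\nabla_v$ denoting the one-sided derivative in $x$, put

$$\mathcal A^\theta u(t,x)=\sum_{v\in\mathcal V(x)}\theta(t,x;v)\nabla_vu(t,x),\qquad |\theta|(t,x)=\sum_{v\in\mathcal V(x)}|\theta(t,x;v)| .$$

DEFINITION 2.1. A continuous adapted process $(X(t);t\ge s)$ with $X(s)=x$ *solves the $\mathcal A^\theta$-martingale problem from $(s,x)$* if $r\mapsto|\theta|(r,X(r))$ is almost surely locally integrable on $[s,\infty)$, if

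$$M^f(t)=f(X(t))-\int_s^t\mathcal A^\theta f(r,X(r))\,dr$$

is a local martingale for each $f\in L_N$, and if $d\langle X_i,X_j\rangle=\mathbf 1(X_i=X_j)\,dt$ for all $i,j$.

For any solution and $f,g\in L_N$, we have

$$d\langle M^f,M^g\rangle=\sum_{B}\nabla_{e_B}f(X)\,\nabla_{e_B}g(X)\,dt, \tag{2.1}$$

where the sum is over the clusters of $X(t)$. Indeed, on a given cell $f$ agrees with a linear function $\ell$. By the occupation times formula, the bracket of $f(X)-\ell(X)$ does not charge the times spent in that cell. So we may replace $f$ and $g$ by linear functions, for which (2.1) is clear. In particular each $M^f$ is a true martingale, and for constant rates the definition is that of [5].

THEOREM 2.1. *For every bounded rate field $\theta$ and every $(s,x)$, the $\mathcal A^\theta$-martingale problem has a solution, which is unique in law. The solutions form a strong Markov family.*

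A *characteristic kernel* is a Borel family $\nu=(\nu_{t,z};t\ge0,z\in\mathbf R)$ of finite measures on $[0,1]$. Put $\vartheta(t,z)=\nu_{t,z}([0,1])$ and, for $k,l\ge1$,

$$\theta_{t,z}(k:l)=\int q^{k-1}(1-q)^{l-1}\nu_{t,z}(dq). \tag{2.2}$$

Complete this array by $\theta_{t,z}(k:0)=-\sum_{j=1}^{k-1}\theta_{t,z}(j:1)$ and $\theta_{t,z}(0:l)=-\sum_{j=1}^{l-1}\theta_{t,z}(1:j)$. For each $N$, define a rate field by $\theta^\nu(t,x;v_{IJ})=\theta_{t,z}(|I|:|J|)$, where $z$ is the position of the cluster $I\cup J$. Write $\mathcal A^\nu$ for its operator. Then

$$|\theta^\nu|(t,x)\le C_N\sum_{i<j}\vartheta(t,x_i)\mathbf 1(x_i=x_j). \tag{2.3}$$

If $\rho$ selects some of the coordinates, in any order, then

$$\mathcal A^\nu(f\circ\rho)(t,x)=(\mathcal A^\nu f)(t,\rho x).$$

This is the identity proved in Proposition 2.1 of [5]. That proof matches terms within one cluster at a time, so it is unaffected by the dependence on $(t,z)$. Hence any selection of coordinates of a solution is again a solution, in the same filtration. In particular

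$$\mathcal A^\nu x_i=0,\qquad \mathcal A^\nu|x_i-x_j|=4\vartheta(t,x_i)\mathbf 1(x_i=x_j)\quad(i\ne j). \tag{2.4}$$

Thus the coordinates of a solution are Brownian motions, and each pair satisfies (1.1) and (1.2).

Let $Y=(Y_1,Y_2)$ be the Lévy process in $[0,\infty)\times\mathbf R$ with Lévy measure

$$\Pi(dt,dw)=\frac{w^2}{4\pi t^3}\,e^{-w^2/t}\,dt\,dw,\qquad t>0,\ w\in\mathbf R,$$

with no drift or Gaussian part, its second coordinate being symmetric. Then $Y_1$ is a stable subordinator of index $1/2$ and $Y_2$ is a Cauchy process. Write $\mathbf Q_y$ for probability and expectation when $Y(0)=y$, and put

$$A(r)=\int_0^r\vartheta(Y(u))\,du,\qquad \zeta=\inf\{r:A(r)=\infty\}.$$

The following condition says that $A$ does not jump to infinity:

$$\mathbf Q_y\big(\zeta<\infty,\ A(\zeta)<\infty\big)=0\quad\text{for almost every }y\in(s,\infty)\times\mathbf R. \tag{$*_s$}$$

THEOREM 2.2. *Let $\nu$ be any characteristic kernel, and let $N\ge2$, $s\ge0$ and $x\in\mathbf R^N$.*

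(i) *The $\mathcal A^\nu$-martingale problem from $(s,x)$ has at most one solution in law.*

(ii) *It has a solution if and only if $(*_s)$ holds. This is the case whenever $\vartheta$ is locally integrable on $(s,\infty)\times\mathbf R$.*

(iii) *Under $(*_0)$ the solutions form a consistent family of strong Markov processes.*

Here a *Markov family* is a collection of laws $\mathbf P_{s,x}$ on continuous paths starting from $(s,x)$, which is Borel in $(s,x)$ and has the Markov property. We call it *Brownian* if the coordinates are standard Brownian motions in the joint filtration and every pair satisfies (1.1). A sequence $(\mathbf P^N_{s,x})_{N\ge1}$ of Markov families is *consistent* if $\rho X$ has law $\mathbf P^M_{s,\rho x}$ under $\mathbf P^N_{s,x}$, for every selection $\rho$ of $M$ distinct coordinates.

THEOREM 2.3. (i) *Fix $N$ and $c\ge0$. The Brownian Markov families in $\mathbf R^N$ whose pairs satisfy (1.2) with $\vartheta\equiv c$ are exactly those given by Theorem 2.1 for bounded rate fields such that*

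$$\mathcal A^\theta x_i=0,\qquad\mathcal A^\theta|x_i-x_j|=4c\,\mathbf 1(x_i=x_j)\quad(i\ne j). \tag{2.5}$$

(ii) *A consistent sequence of Brownian Markov families solves the $\mathcal A^\nu$-martingale problems for some characteristic kernel $\nu$ if and only if $t\mapsto L^0_t(X_1-X_2)$ is almost surely absolutely continuous under every $\mathbf P^2_{s,x}$. The kernel is unique up to a Lebesgue-null set of $(t,z)$.*

(iii) *Suppose a consistent sequence of Brownian Markov families is strong Markov and invariant under translations of time and of $\mathbf R$. Then either the particles are independent, or the sequence solves the $\mathcal A^\nu$-martingale problems for a constant $\nu$.*

A bounded Borel drift $\beta(t,z)$ may be added to every cluster without affecting parts (i) and (ii) of Theorem 2.2. To see this, apply Girsanov's theorem with the martingale $\sum_i\int\beta(t,X_i)m_i^{-1}\,dM^{x_i}$, where $m_i$ is the size of the cluster containing $i$, as in Section 5 of [5]. By (2.1), its bracket with $M^f$ has density $\sum_B\beta\,\nabla_{e_B}f$, as required.

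Boundedness cannot simply be dropped from Theorem 2.1. For $N=1$ and drift $1/x$, a three-dimensional Bessel process and its negative are both solutions from $0$. Nor can the rates be allowed to depend arbitrarily on the past. Start two particles together, and let $\vartheta$ be $1$ if they have ever been apart and $0$ otherwise. Then the coalesced pair and the sticky pair are both solutions.

**3. Perturbing coalescing Brownian motions.** Fix $T$. Call $u(t,x)$ *piecewise smooth* if on each chamber $W$ it agrees with some $C^{1,2}$ function $u_W$ defined for all $x\in\mathbf R^N$. For $x\in W$ put

$$\mathcal Lu=\tfrac12\sum_B\nabla_{e_B}^2u=\tfrac12\sum_{i,j}\mathbf 1(x_i=x_j)\,\partial_i\partial_ju_W .$$

LEMMA 3.1. *If $X$ solves the $\mathcal A^\theta$-martingale problem and $u$ is piecewise smooth, then*

$$u(t,X(t))-\int_s^t(\partial_r+\mathcal L+\mathcal A^\theta)u(r,X(r))\,dr$$

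*is a local martingale.*

PROOF. Put $F_S=f_{S,S^c}$ for proper nonempty $S\subset[N]$, and $F_{[N]}(x)=\min_ix_i$. Then $x=\sum_SF_S(x)e_S$, and the proper sets with $F_S(x)>0$ form a chain $\mathcal S(x)$.

For each chain $\mathcal S$ of proper nonempty sets, including the empty chain, choose a chamber $W(\mathcal S)$ containing $e_S$ for all $S\in\mathcal S$. Define a $C^{1,2}$ function of $t$ and $y=(y_S)$ by

$$\tilde u(t,y)=\sum_{\mathcal S}\sum_{\mathcal R\subseteq\mathcal S}(-1)^{|\mathcal S\setminus\mathcal R|}\,u_{W(\mathcal S)}\Big(t,\ y_{[N]}e_{[N]}+\sum_{S\in\mathcal R}y_Se_S\Big).$$

At $y=F(x)$ each argument lies in $W(\mathcal S)$, so $u_{W(\mathcal S)}$ may be replaced by $u$. The inner sum then vanishes unless $\mathcal S\subseteq\mathcal S(x)$. Möbius inversion gives $\tilde u(t,F(x))=u(t,x)$.

Apply Itô's formula to $\tilde u(t,F(X(t)))$, noting that each $F_S$ belongs to $L_N$. By the chain rule, the first-order drift terms sum to $\mathcal A^\theta u$. Since $F$ is affine along $x+\varepsilon e_B$ for small $|\varepsilon|$, (2.1) shows that the second-order terms sum to $\mathcal Lu$. □

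Let $P^0_t$ be the semigroup of $N$ coalescing Brownian motions and $H_t$ the heat semigroup on $\mathbf R^N$. Write $\|\cdot\|$ for the supremum norm.

LEMMA 3.2. *For each chamber $W$ there is an operator $\Gamma_W$, a finite signed sum of compositions with continuous maps $\mathbf R^N\to\mathbf R^N$, such that for bounded Borel $f$ and $t>0$,*

$$P^0_tf=H_t\Gamma_Wf\quad\text{on }W .$$

*Moreover $\partial_tP^0_tf=\mathcal LP^0_tf$.*

PROOF. We may take $W=\{x_1\le\dots\le x_N\}$. Let $Z$ be the coalescing system started from $x\in W$, and let $\Phi_t$ be the centred Gaussian distribution function of variance $t$. Proposition 9 of [12] states that, for $y\in W$,

$$\mathbf P\big(Z_i(t)\le y_i\text{ for all }i\big)=\det\big[\Phi_t(y_j-x_i)-\mathbf 1(i<j)\big]_{i,j\le N}. \tag{3.1}$$

Since $Z$ stays in $W$, the formula holds for all $y\in\mathbf R^N$ once $y_j$ is replaced on the right by $\tilde y_j=\min_{k\ge j}y_k$.

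Expand the determinant as a signed sum of products $\prod_{j\in S}\Phi_t(\tilde y_j-x_{\sigma(j)})$. Here $\sigma$ is a permutation, and $1\in S$ because the first column contains no indicator. Such a product is the distribution function, at $y$, of $m(w)$, where $w$ is Gaussian with mean $x$ and covariance $t\,\mathrm{Id}$, and

$$m_k(w)=\max\{w_{\sigma(j)}:j\in S,\ j\le k\}.$$

Let $\Gamma_Wf$ be the corresponding signed sum of the functions $f\circ m$. This proves the first assertion, because a finite signed measure is determined by its distribution function.

Now suppose $x_i=x_j$ with $i\ne j$. Applying $\partial_i\partial_j$ to the determinant produces two equal rows. So the signed measure $f\mapsto\partial_i\partial_jH_t\Gamma_Wf(x)$ is zero. Hence $\mathcal LP^0_tf=\frac12\Delta H_t\Gamma_Wf=\partial_tP_t^0f$ on $W$. □

Let $\mathcal B$ be the space of bounded Borel functions on $[0,T]\times\mathbf R^N$. For $g\in\mathcal B$ put

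$$Gg(r,x)=\int_r^TP^0_{t-r}\big(g(t,\cdot)\big)(x)\,dt .$$

On each chamber this is an ordinary heat potential. Therefore $Gg$ is continuous, and both $Gg$ and $\nabla_vGg$ converge boundedly and pointwise when $g$ does.

Spatial derivatives of order $k$ of $H_t\Gamma_Wf$ are at most $Ct^{-k/2}\|f\|$. With $\|g\|_\lambda=\sup_{t,x} e^{-\lambda(T-t)}|g(t,x)|$, this gives

$$\|\nabla_vGg\|_\lambda\le C\lambda^{-1/2}\|g\|_\lambda. \tag{3.2}$$

If $x$ and $x+\varepsilon v$ lie in a common chamber, it also gives

$$\Big|\frac{Gg(r,x+\varepsilon v)-Gg(r,x)}\varepsilon-\nabla_vGg(r,x)\Big|\le C\|g\|\int_0^T\min(t^{-1/2},\varepsilon/t)\,dt\le C\|g\|\sqrt\varepsilon . \tag{3.3}$$

For a bounded rate field $\theta'$, (3.2) shows that $\mathcal A^{\theta'}G$ is a strict contraction in $\|\cdot\|_\lambda$ when $\lambda$ is large. We may therefore define a bounded operator on $\mathcal B$ by

$$R^{\theta'}=G(\mathrm{Id}-\mathcal A^{\theta'}G)^{-1}.$$

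PROPOSITION 3.1. *Let $X$ solve the $\mathcal A^\theta$-martingale problem from $(s,x)$, with $\mathbf E\int_s^T|\theta|(r,X(r))\,dr<\infty$. Let $g,h\in\mathcal B$, let $\theta'$ be a bounded rate field, and put $u=R^{\theta'}h$. Then the following are continuous martingales on $[s,T]$:*

$$Gg(t,X(t))+\int_s^t(g-\mathcal A^\theta Gg)(r,X(r))\,dr, \tag{3.4}$$

$$u(t,X(t))+\int_s^t\big(h-(\mathcal A^\theta-\mathcal A^{\theta'})u\big)(r,X(r))\,dr. \tag{3.5}$$

PROOF. Let $g$ be continuous and put $g^\delta(t,\cdot)=P^0_\delta g(t,\cdot)$. By Lemma 3.2, $Gg^\delta$ is piecewise smooth and $(\partial_r+\mathcal L)Gg^\delta=-g^\delta$. By Lemma 3.1, the process (3.4) for $g^\delta$ is a local martingale. It is dominated by an integrable random variable, so it is a martingale.

The set of $g$ for which (3.4) is a martingale is closed under bounded pointwise limits. It therefore contains all continuous $g$, and hence all of $\mathcal B$. For (3.5), take $g=(\mathrm{Id}-\mathcal A^{\theta'}G)^{-1}h$, so that $u=Gg$ and $g=h+\mathcal A^{\theta'}u$. □

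**4. Bounded rates and an approximation scheme.** We now prove Theorem 2.1. Let $\theta$ be bounded and let $X$ be a solution in a filtration $(\mathcal F_t)$. Taking $\theta'=\theta$ in (3.5) gives, for stopping times $\tau$ with values in $[s,T]$,

$$\mathbf E\Big[\int_\tau^Th(r,X(r))\,dr\,\Big|\,\mathcal F_\tau\Big]=R^\theta h(\tau,X(\tau)). \tag{4.1}$$

Suppose two solutions have the same joint law at times $t_1\le\dots\le t_k$. Let $\Xi$ be a bounded function of the positions at those times, and let $\phi$ be bounded and continuous. Apply (4.1) with $\tau=t_k$ and $h(r,x)=a(r)\phi(x)$. It shows that $\mathbf E[\Xi\,\phi(X(r))]$ is the same for both solutions for almost every $r>t_k$, and so by continuity for every $r>t_k$. Uniqueness follows by induction on $k$.

Once existence is known, (4.1) also gives $R^\theta h(s,x)=\mathbf E_{s,x}\int_s^Th(r,X(r))\,dr$. This yields measurability in $(s,x)$, and (4.1) becomes the strong Markov property.

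For existence, define the *occupation measure* of a process $X$ by $\mu(h)=\mathbf E\int_s^Th(r,X(r))\,dr$.

LEMMA 4.1. *Suppose $X^n\to X$ uniformly on $[s,T]$ almost surely, and the occupation measures $\mu^n$ form a Cauchy sequence in total variation. Then $\mu^n\to\mu$ in total variation, and for each $h\in\mathcal B$,*

$$\mathbf E\int_s^T|h(r,X^n(r))-h(r,X(r))|\,dr\to0 .$$

PROOF. Continuous test functions identify the limit of $\mu^n$ as $\mu$. The second assertion is clear for continuous $h$. In general, approximate $h$ in $L^1(\mu)$ by continuous functions bounded by $\|h\|$, and use the first assertion. □

Since $\nabla_{-e_B}=-\nabla_{e_B}$ on all the functions we use, we may add a constant to the rates of both $e_B$ and $-e_B$. So assume that all rates are nonnegative. Put

$$D_\varepsilon=\{x:0<|x_i-x_j|\le\varepsilon\text{ for some }i,j\}.$$

Let $X^\varepsilon$ move as coalescing Brownian motions, except that from $x\notin D_\varepsilon$ it jumps to $x+\varepsilon v$ at rate $\varepsilon^{-1}\theta(t,x;v)$, for each $v\in\mathcal V(x)$. These jump rates are bounded, so the process is well defined. The two ends of a jump lie in a common chamber. Write $\mathcal A^\varepsilon$ for the jump part of the generator.

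For $f\in L_N$ we have $\mathcal A^\varepsilon f=\mathbf 1_{D_\varepsilon^c}\mathcal A^\theta f$. Also $f$ of the coalescing system is a martingale, because that system stays in one chamber. Hence

$$M^{f,\varepsilon}=f(X^\varepsilon)-\int_s^\cdot\mathbf 1_{D_\varepsilon^c}\mathcal A^\theta f(r,X^\varepsilon(r))\,dr$$

is a martingale. The predictable bracket of $M^{x_i,\varepsilon}$ and $M^{x_j,\varepsilon}$ has density $\mathbf 1(X_i^\varepsilon=X_j^\varepsilon)+O(\varepsilon)$, and jumps have size $O(\varepsilon)$. So the processes $X^\varepsilon$ are tight as $\varepsilon\to0$, their limits are continuous, and their fourth moments are bounded on $[s,T]$.

Choose a smooth convex function $\phi$ with $\phi''\ge\mathbf 1_{[-\varepsilon,\varepsilon]}$ and $|\phi'|\le2\varepsilon$, and apply Itô's formula to $\phi(X^\varepsilon_i-X^\varepsilon_j)$. Both the expected increment and the jump compensator are $O(\varepsilon)$. The continuous martingale part of $X^\varepsilon_i-X^\varepsilon_j$ has bracket density $2\cdot\mathbf 1(X^\varepsilon_i\neq X^\varepsilon_j)$. Therefore

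$$\mu^\varepsilon([s,T]\times D_\varepsilon)\le C\varepsilon. \tag{4.2}$$

By construction, (3.4) is a martingale for $X^\varepsilon$ when $\mathcal A^\theta$ is replaced by $\mathcal A^\varepsilon$. With $u=R^\theta h$, this together with (3.2), (3.3) and (4.2) gives

$$|\mu^\varepsilon(h)-u(s,x)|=\big|\mu^\varepsilon\big((\mathcal A^\varepsilon-\mathcal A^\theta)u\big)\big|\le C\|h\|\sqrt\varepsilon .$$

Thus the occupation measures are Cauchy in total variation, for every $T$.

Pass to a convergent subsequence, realized almost surely by Skorokhod's theorem, and call the limit $X$. By Lemma 4.1 and (4.2), $M^{f,\varepsilon}\to M^f$, and the brackets converge to $\int\mathbf 1(X_i=X_j)\,dr$. The moment bounds allow us to pass to the limit in the martingale property of $M^{f,\varepsilon}$, and in that of $M^{x_i,\varepsilon}M^{x_j,\varepsilon}$ minus its bracket. So $X$ is a solution, and Theorem 2.1 is proved.

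**5. The proof of uniqueness for consistent rates.** The constant in the next estimate does not depend on the rates.

PROPOSITION 5.1. *If $\nu$ is a characteristic kernel with $\vartheta$ bounded, then $u=R^{\theta^\nu}h$ satisfies*

$$|u(s,x)-u(s,x')|\le4\sqrt{T/\pi}\;\|h\|\sum_i|x_i-x_i'| .$$

PROOF. It suffices to treat points that differ only in coordinate $i$. Run the $(N+1)$-dimensional solution from $(s,(x,x_i'))$. Let $X$ consist of its first $N$ coordinates, and obtain $X'$ from $X$ by substituting particle $N+1$ for particle $i$. Both are solutions in the same filtration.

Let $\tau$ be the first meeting time of these two particles, so that $X(\tau)=X'(\tau)$. Until then their difference is a Brownian motion of variance $2$ per unit time. Hence

$$\mathbf P(\tau>s+t)\le|x_i-x_i'|/\sqrt{\pi t}. \tag{5.1}$$

Applying (4.1) to both processes at $\tau\wedge T$ gives $|u(s,x)-u(s,x')|\le2\|h\|\,\mathbf E[\tau\wedge T-s]$. Now integrate (5.1). □

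PROOF OF THEOREM 2.2(i). Let $\nu$ be arbitrary and let $X$ be any solution. The coordinates are Brownian motions, so (2.4) gives

$$4\,\mathbf E\int_s^T\vartheta(r,X_i(r))\mathbf 1(X_i(r)=X_j(r))\,dr=\mathbf E|X_i(T)-X_j(T)|-|x_i-x_j|<\infty. \tag{5.2}$$

In view of (2.3), the integrability hypothesis of Proposition 3.1 holds automatically.

Put $\nu^n=\min(1,n/\vartheta)\,\nu$ and $u_n=R^{\theta^{\nu^n}}h$. Then $\nu-\nu^n$ is a characteristic kernel of mass $(\vartheta-n)^+$. Combining (3.5), (2.3) and Proposition 5.1, we obtain for every stopping time $\tau$ in $[s,T]$

$$\mathbf E\,\Big|\,\mathbf E\Big[\int_\tau^Th(r,X(r))\,dr\,\Big|\,\mathcal F_\tau\Big]-u_n(\tau,X(\tau))\Big|\le C\|h\|\sum_{i<j}\mathbf E\int_s^T(\vartheta(r,X_i)-n)^+\mathbf 1(X_i=X_j)\,dr, \tag{5.3}$$

where $C$ depends only on $N$ and $T$.

By (5.2) and dominated convergence, the right-hand side tends to zero. The functions $u_n$ do not depend on the choice of solution. So the induction following (4.1) applies, with $R^\theta h(t_k,X(t_k))$ replaced by the $L^1$ limit of $u_n(t_k,X(t_k))$. □

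**6. On a Lévy process in the half plane.** We next compute where two particles are together. For a measure $m$ on $[0,\infty)\times\mathbf R$, write $\hat m=\int e^{-\lambda t+i\xi z}\,m(dt,dz)$, where $\lambda>0$. Put $\kappa=(\lambda+\xi^2/4)^{1/2}$.

Performing the Gaussian integral in $w$ shows that the exponent $\psi=\int(1-e^{-\lambda t}\cos\xi w)\,\Pi(dt,dw)$ of $Y$ is

$$\psi=\frac1{4\sqrt\pi}\int_0^\infty\Big(\frac{1-e^{-\kappa^2t}}{2t^{3/2}}+\frac{\xi^2e^{-\kappa^2t}}{4t^{1/2}}\Big)dt=\frac{\lambda+\xi^2/2}{4\kappa}. \tag{6.1}$$

So the potential kernel $U\chi(y)=\mathbf Q_y\int_0^\infty\chi(Y(r))\,dr$, for $y=(t,z)$, has transform $e^{-\lambda t+i\xi z}/\psi$.

For a pair of particles started from $(s,x)$, define the *diagonal measure*

$$p(dt,dz)=dt\,\mathbf P\big(X_1(t)=X_2(t),\ X_1(t)\in dz\big),\qquad t>s.$$

With $\varphi_t$ the centred Gaussian density of variance $t$, also put

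$$\sigma(dt,dz)=\tfrac12\varphi_{t-s}(z-x_1)\varphi_{t-s}(z-x_2)\,dt\,dz,\qquad t>s.$$

This measure is finite on bounded time intervals and has a strictly positive density.

PROPOSITION 6.1. *If $\vartheta$ is bounded, the diagonal measure of the two-dimensional solution satisfies, for Borel $\phi\ge0$,*

$$p(\phi)=\int\sigma(dy)\,\mathbf Q_y\int_0^\infty\phi(Y(r))\,e^{-A(r)}\,dr. \tag{6.2}$$

PROOF. First consider a coalescing pair, and put $a=(x_1+x_2)/2$ and $d=|x_1-x_2|$. Before the particles meet, their midpoint and difference are independent Brownian motions, of variances $1/2$ and $2$ per unit time. Afterwards they follow one standard Brownian motion. Hence the diagonal measure $p^0$ of this pair, and the measure $\sigma$, have transforms

$$\hat p^0=\frac{e^{-\lambda s+i\xi a-d\kappa}}{\lambda+\xi^2/2},\qquad\hat\sigma=\frac{e^{-\lambda s+i\xi a-d\kappa}}{4\kappa}.$$

By (6.1), $p^0=\sigma U$.

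Now take $x=(z-\varepsilon,z+\varepsilon)$. By Lemma 3.2, the right derivative of $p^0$ in $\varepsilon$ at zero is a signed measure, and its transform is obtained by differentiating $\hat p^0$. The result is $-\frac12e^{-\lambda s+i\xi z}/\psi$. So this signed measure is $-\frac12U((s,z),\cdot)$. The same holds with the two particles interchanged.

Let $\chi$ be bounded and zero after time $T$, and put $g(t,x)=\chi(t,x_1)\mathbf 1(x_1=x_2)$. We have shown that $Gg(s,x)=\sigma(U\chi)$, and that $\nabla_{\pm(1,-1)}Gg=-\frac12U\chi$ on the diagonal. The terms of $\mathcal A^\nu Gg$ in the directions $\pm(1,1)$ cancel, and $\mathcal A^\nu Gg$ vanishes off the diagonal. Taking expectations in (3.4) therefore gives

$$p(\chi+\vartheta\,U\chi)=\sigma(U\chi).$$

Let $\phi$ be bounded and zero after time $T$, and let $w(y)$ be the $\mathbf Q_y$-expectation in (6.2). Then $w$ is bounded and zero after time $T$. The Feynman–Kac identity says that $w=U(\phi-\vartheta w)$. Choosing $\chi=\phi-\vartheta w$ yields $p(\phi)=\sigma(w)$. Monotone convergence completes the proof. □

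**7. The proof of existence for consistent rates.** Let $\nu$ be arbitrary, and let $X^n$ be the solution for $\nu^n$ from $(s,x)$. Fix a pair of coordinates, and let $p_n$ be its diagonal measure. These measures are absolutely continuous, since the coordinates are Brownian motions. By Proposition 6.1 they decrease to the measure $p_\infty$ defined by the right-hand side of (6.2) with the untruncated $\vartheta$.

Put $\Lambda_T=(s,T]\times\mathbf R$ and $\varrho=\inf\{r:Y_1(r)>T\}$. Integrating in $r$ in (6.2) gives

$$\lim_n\int_{\Lambda_T}(\vartheta\wedge n)\,dp_n=\int\sigma(dy)\,\mathbf Q_y\big[1-e^{-A(\varrho)}\big],$$

$$\int_{\Lambda_T}\vartheta\,dp_\infty=\int\sigma(dy)\,\mathbf Q_y\big[1-e^{-A(\varrho\wedge\zeta)}\big].$$

The first quantity exceeds the second by

$$\Delta(T)=\int\sigma(dy)\,\mathbf Q_y\big[e^{-A(\zeta)};\ \zeta<\varrho\big].$$

This is nondecreasing in $T$, and it vanishes identically if and only if $(*_s)$ holds.

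*Necessity.* Suppose a solution $X$ exists. By (5.3) with $\tau=s$, the occupation measures of $X^n$ converge in total variation to that of $X$. So our pair has diagonal measure $p_\infty$ under $X$. Since second moments are uniformly bounded, we also have

$$\int_s^T\mathbf E|X^n_i(t)-X^n_j(t)|\,dt\to\int_s^T\mathbf E|X_i(t)-X_j(t)|\,dt .$$

By (5.2), applied to $X^n$ and to $X$, this says that $\int_s^T\Delta(t)\,dt=0$. As $T$ is arbitrary, $(*_s)$ holds.

*Sufficiency.* Suppose $(*_s)$ holds. By Scheffé's lemma, the densities of $(\vartheta\wedge m)p_m$ converge in $L^1(\Lambda_T)$ to that of $\vartheta p_\infty$. Consequently

$$\eta_n=\sup_m\sum_{\text{pairs}}\int_{\Lambda_T\cap\{\vartheta>n\}}(\vartheta\wedge m)\,dp_m\longrightarrow0 .$$

Apply (5.3) to $X^m$, with $m\ge n$ and $\tau=s$. It gives $|\mu^m(h)-\mu^n(h)|\le C\|h\|\eta_n$, so the occupation measures are Cauchy in total variation.

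The processes $X^m$ are tight, because their coordinates are Brownian motions. Realize a subsequence converging almost surely to some $X$. By Lemma 4.1, each pair of coordinates of $X$ has diagonal measure $p_\infty$. In particular $|\theta^\nu|(r,X(r))$ is integrable on $[s,T]\times\Omega$.

Let $f\in L_N$ and $m\ge n$. Replacing $\nu^m$ and $\nu$ by $\nu^n$, and using (2.3), we obtain

$$\mathbf E\int_s^T\big|\mathcal A^{\nu^m}f(r,X^m)-\mathcal A^\nu f(r,X)\big|\,dr\le C_f\,\eta_n+\mathbf E\int_s^T\big|\mathcal A^{\nu^n}f(r,X^m)-\mathcal A^{\nu^n}f(r,X)\big|\,dr .$$

For fixed $n$ the last term tends to zero by Lemma 4.1. Hence the martingales associated with $f$ converge in $L^1$ at each time. So do the martingales $X^m_iX^m_j-\int\mathbf 1(X^m_i=X^m_j)\,dr$. Thus $X$ is a solution.

*Local integrability.* For compact $\Lambda\subset(s,\infty)\times\mathbf R$, translation invariance gives

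$$\int dy\,\mathbf Q_y\int_0^r(\vartheta\mathbf 1_\Lambda)(Y(u))\,du\le r\int_\Lambda\vartheta .$$

A path of $Y$ started in $(s,\infty)\times\mathbf R$ stays in a compact subset of that region during any bounded interval. So if $\vartheta$ is locally integrable there, then $\mathbf Q_y(\zeta=\infty)=1$ for almost every $y$.

*The Markov property.* Under $(*_0)$ solutions exist from every point, and (5.3) shows that $u_n(s,x)\to\mathbf E_{s,x}\int_s^Th(r,X(r))\,dr$ everywhere. Using (5.3) again gives (4.1), with this limit in place of $R^\theta h$. This is the strong Markov property. Consistency follows from uniqueness, because selections of coordinates are solutions. Theorem 2.2 is proved.

Local integrability is not necessary. The function $\vartheta(t,z)=|z|^{-\alpha}$ satisfies $(*_0)$ for every $\alpha>0$, since a Cauchy process started away from zero stays bounded away from zero on bounded intervals.

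On the other hand, $(*_0)$ can fail for a finite $\vartheta$ that does not depend on time. Let $b_n$ have period $1$, and equal $4^n$ on $[0,2^{-n})$ and $0$ on $[2^{-n},1)$. By scaling, and the ergodicity of the Cauchy process modulo $1$, we can choose $\delta_n\in(0,1)$ so that for every starting point $y$,

$$\mathbf Q_y\Big(\int_0^{1/n}b_n(Y_2(u)/\delta_n)\,du<\frac{2^{n}}{2n}\Big)\le2^{-n}.$$

The sum $\vartheta(z)=\sum_nb_n(z/\delta_n)$ is finite almost everywhere by the Borel–Cantelli lemma. Redefine it to be zero where it is infinite. Then $A(r)=\infty$ for all $r>0$ almost surely, so there is no solution for any $N\ge2$.

**8. Describing all sticky families.** Consider a Brownian Markov family in $\mathbf R^N$ for which the local times $L^0(X_i-X_j)$ are absolutely continuous. For $v_{IJ}\in\mathcal V_+(x)$ and $\delta>0$, put

$$\theta^\delta(t,x;v_{IJ})=\frac1{2\delta}\,\mathbf E_{t,x}\big[f_{IJ}(X(t+\delta))\big]\ge0 .$$

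LEMMA 8.1. *Fix a starting point. For each $f\in L_N$ there is a predictable process $a_r(f)$, linear in $f$ and integrable on $[s,T]\times\Omega$ for all $T$, such that $f(X)-\int a_r(f)\,dr$ is a martingale. Moreover:*

(a) *On the set of $(r,\omega)$ for which $v_{IJ}\in\mathcal V_+(X(r))$, we have $2\theta^\delta(r,X(r);v_{IJ})\to a_r(f_{IJ})$ in $L^1$ on bounded time intervals as $\delta\to0$. If the local times have bounded densities, the convergence also holds almost everywhere along $\delta=1/m$.*

(b) *Suppose a rate field $\theta$ satisfies $\mathcal A^\theta x_i(t,x)=0$ for the least index $i$ in each cluster of $x$. Suppose also that $2\theta(r,X(r);v_{IJ})=a_r(f_{IJ})$ almost everywhere on each of the sets in* (a). *Then $a_r(f)=\mathcal A^\theta f(r,X(r))$ almost everywhere, for all $f\in L_N$.*

PROOF. The function $\Psi=\sum_{i<j}|x_i-x_j|$ has a strict kink across every wall between chambers. So $c_f\Psi\pm f$ are both convex when $c_f$ is large, and $(c_f\Psi\pm f)(X)$ are submartingales. It follows that $f(X)$ is a semimartingale whose drift has variation dominated by $c_f\sum_{i<j} L^0(X_i-X_j)$. This gives $a_r(f)$.

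On the set in (a) we have $f_{IJ}(X(r))=0$, so by the Markov property

$$2\theta^\delta(r,X(r);v_{IJ})=\mathbf E\Big[\frac1\delta\int_r^{r+\delta}a_u(f_{IJ})\,du\,\Big|\,\mathcal F_r\Big].$$

Now (a) follows from Lebesgue's differentiation theorem, together with conditional dominated convergence in the bounded case.

For (b), fix a cell and a point $x$ in it. Let $O$ be the open set of those $y$ with $y_i<y_j$ whenever $x_i<x_j$; it contains the cell. For $y\in O$, linearity of $f$ on a chamber containing $y$ gives

$$f(y)=\sum_B\Big(\nabla_{e_B}f(x)\min_{i\in B}y_i+\sum_{\emptyset\ne I\subsetneq B}\nabla_{e_I}f(x)\,f_{I,B\setminus I}(y)\Big),$$

where $B$ ranges over the clusters of $x$. Also, for $i\in B$,

$$\min_{j\in B}y_j=y_i-\sum_{I:\,i\in I\subsetneq B}f_{I,B\setminus I}(y).$$

So on $O$ the function $f$ is a linear combination of the $f_{I,B\setminus I}$ and of the least-indexed coordinate in each cluster.

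If a function vanishes on $O$, then both sides of the identity in (b) vanish while $X$ is in the cell. It therefore suffices to check the spanning functions. For coordinates, both sides are zero. For $f_{IJ}$, with $I\cup J$ a cluster, we have $\nabla_vf_{IJ}(x)=2\cdot\mathbf 1(v=v_{IJ})$ for $v\in\mathcal V(x)$, and the identity is the hypothesis. □

PROOF OF THEOREM 2.3. (i) A bounded field satisfying (2.5) gives a family of the stated kind, by Lévy's characterization and Tanaka's formula.

Conversely, take such a family. Since $f_{IJ}\le|x_i-x_j|$ for $i\in I$ and $j\in J$, we have $0\le\theta^\delta\le2c$. Define $\theta=\limsup_m\theta^{1/m}$ on $\mathcal V_+(x)$. Give $-e_B$ the rate zero, and choose the rate of $e_B$ so that $\mathcal A^\theta x_i=0$ for the least $i\in B$. This is a bounded rate field, and by Lemma 8.1 the family solves its martingale problem.

In particular (2.5) holds at $(r,X(r))$ almost everywhere, from every starting point. On the Borel set where (2.5) fails, replace $\theta$ by the field of any constant kernel of mass $c$. The family still solves the martingale problem.

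(ii) Necessity follows from (2.4). For sufficiency, note that by consistency $\theta^\delta(t,x;v_{IJ})$ depends only on $t$, on the position $z$ of the cluster, and on $k=|I|$ and $l=|J|$. Denote it by $\theta^\delta_{t,z}(k:l)$.

For $j\notin I\cup J$ we have the pointwise identity $f_{IJ}=f_{I\cup\{j\},J}+f_{I,J\cup\{j\}}$. Hence

$$\theta^\delta_{t,z}(k:l)=\theta^\delta_{t,z}(k+1:l)+\theta^\delta_{t,z}(k:l+1),\qquad k,l\ge1 .$$

By Hausdorff's moment theorem, this nonnegative array is given by (2.2) for a characteristic kernel $\nu^\delta$.

Let $p^{(n)}_{s,x}(dt,dz)=dt\,\mathbf P^n_{s,x}(X_1(t)=\dots=X_n(t)\in dz)$. By Lemma 8.1(a), $\theta^\delta_{t,z}(k:l)$ converges in $L^1$, on bounded time intervals, with respect to every $p^{(k+l)}_{s,x}$. For each $n$ the measures $p^{(n)}_{s,x}$ are all absolutely continuous, so a countable subfamily has the same common null sets as the whole family [4]. A diagonal argument now gives a single sequence $\delta_m\to0$ along which $\theta^{\delta_m}_{t,z}(k:l)$ converges to a finite limit $p^{(k+l)}_{s,x}$-almost everywhere, for all $k,l,s,x$.

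Where the masses $\theta_{t,z}^{\delta_m}(1:1)$ are bounded in $m$, let $\nu_{t,z}$ be a weak limit point of the sequence $(\nu^{\delta_m}_{t,z})_m$, selected as a Borel function of that sequence. Elsewhere put $\nu_{t,z}=0$. Each $p^{(k+l)}_{s,x}$ is dominated by the diagonal measure of a pair, so the masses are bounded almost everywhere with respect to it. There the moments (2.2) of $\nu_{t,z}$ equal the limits just obtained.

By consistency, $\theta^\nu$ therefore satisfies the hypotheses of Lemma 8.1(b) in every dimension. The integrability required in Definition 2.1 follows from the case $N=2$ and (2.3). So the sequence solves the $\mathcal A^\nu$-martingale problems.

It remains to prove that $\nu$ is unique. Start all particles at the origin at time zero. The identity $a_r(f_{IJ})=\mathcal A^\nu f_{IJ}(r,X(r))$ determines $\theta_{t,z}(k:l)$ almost everywhere for $p^{(k+l)}$. So it suffices to show that each $p^{(n)}$, $n\ge2$, is equivalent to Lebesgue measure on $(0,\infty)\times\mathbf R$.

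By Section 7, $(*_0)$ holds and $p^{(2)}=p_\infty$. In particular $\zeta>0$ almost surely under $\mathbf Q_y$, for almost every $y$. Suppose $p_\infty(\Lambda)=0$ for a bounded Borel set $\Lambda\subset(0,\infty)\times\mathbf R$. Then (6.2) implies that, for almost every $r$,

$$\int_\Lambda\mathbf Q_y(\zeta>r)\,dy\le\int_\Lambda\mathbf Q_y(Y(r)\notin\Lambda)\,dy .$$

As $r\to0$, the left side tends to the Lebesgue measure of $\Lambda$. The right side tends to zero, by continuity of translation in $L^1$. So $\Lambda$ is null, which settles $n=2$.

For general $n$, consistency makes the positions at time $t$ an infinite exchangeable sequence. If $\gamma$ is its de Finetti measure, then for Borel $S\subseteq\mathbf R$,

$$\mathbf P(X_1(t)=\dots=X_n(t)\in S)=\mathbf E\sum_{z\in S}\gamma(\{z\})^n .$$

This vanishes for one $n\ge2$ exactly when it vanishes for all. Hence $p^{(n)}$ is equivalent to $p^{(2)}$.

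(iii) The difference $Z=X_1-X_2$ is a time-homogeneous strong Markov process. It is a continuous martingale with $d\langle Z\rangle=2\cdot\mathbf 1(Z\ne0)\,dt$. If zero is absorbing, its local time there vanishes.

Otherwise $Z$ is a regular diffusion in natural scale. The time it spends at zero is then a constant multiple of its local time, the constant being given by the atom of its speed measure at zero; see Chapters VII and X of [8]. If this constant is zero, all the cross brackets vanish, and the particles are independent by Lévy's characterization.

In the remaining cases the local time is absolutely continuous, so (ii) applies. The kernels $\nu^\delta_{t,z}$ do not depend on $(t,z)$, and hence neither does $\nu_{t,z}$. □

**9. Stochastic flows of kernels.** By Theorem 2.1 of Le Jan and Raimond [6], a consistent family of Feller semigroups on $\mathbf R^N$, $N\ge1$, consists of the $N$-point motions of a stochastic flow of kernels on $\mathbf R$, which is unique in law. This gives flows whose splitting mechanism varies measurably with position.

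PROPOSITION 9.1. *Let $\nu_{t,z}=\nu_z$ be independent of time and satisfy $(*_0)$; for example, let $z\mapsto\nu_z([0,1])$ be locally integrable. Then there is a stochastic flow of kernels, unique in law, whose $N$-point motions solve the $\mathcal A^\nu$-martingale problems. For bounded Borel $f$, their semigroups satisfy*

$$|P^N_tf(x)-P^N_tf(x')|\le\frac{2\|f\|}{\sqrt{\pi t}}\sum_i|x_i-x_i'| .$$

PROOF. The solutions are time-homogeneous by uniqueness. Couple them as in Proposition 5.1 and use the strong Markov property at $\tau$, in the joint filtration. The inequality then follows from (5.1).

Since the coordinates are Brownian motions, $P_t^Nf$ vanishes at infinity whenever $f$ does, and $P^N_tf\to f$ uniformly as $t\to0$ for continuous such $f$. So the semigroups are Feller, and [6] applies. □

We close by noting what is left open. Without translation invariance, Theorem 2.3 does not describe the consistent families in which the local time of a pair has a singular part. By (2.4), such families cannot solve any $\mathcal A^\nu$-martingale problem. Describing them would presumably require replacing $\vartheta(t,z)\,dt\,dz$ by a more general killing measure for the process $Y$.
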